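\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,paralist}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bt}{\mathbf t}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\fbeta}{\boldsymbol\beta}
\newcommand{\fdelta}{\boldsymbol\delta}
\newcommand{\epp}{\varepsilon}
\newcommand{\Osc}{\mathtt{Osc}}
\newcommand{\Sym}{\mathrm{Sym}^+_d}
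\newcommand{\seg}[2]{\,]\!]#1,#2]\!]}
\newcommand{\Norm}{\textup{\texttt{Norm}}}
\newcommand{\Luka}{\textup{\texttt{\L{}uka}}}
\newcommand{\Sheu}{\textup{\texttt{Sheu}}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\cqfd}{\hfill$\blacksquare$\smallskip}

\title{\textbf{A short proof of the scaling limit of critical\\ branching random walks and their snakes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duquesne \& Rebei (2026) proved that, under a discrete Sheu condition, the snakes of centered branching random walks indexed by critical Galton--Watson trees converge to the $\psi$-Brownian snake. The jumps may be inhomogeneous, and those of siblings may be dependent. We give a short direct proof of this theorem. Ancestral lines are cut according to the height of the subtree above each vertex, and one exponential inequality is applied to every piece. The resulting bounds add up to the Sheu integral. The proof uses no coupling, no auxiliary Brownian model and no earlier limit theorem for snakes. It also removes the logarithmic factor from the moment assumption.

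\medskip\noindent
{\small\textbf{Keywords} \ Branching random walk; Brownian snake; Chaining; Discrete snake; Galton--Watson tree; Leaf erasure; L\'evy tree}
\end{abstract}

\section{Introduction}

A branching random walk (BRW) assigns a position $S_u\in\bbR^d$ to each individual $u$ of a random family tree, by adding up random jumps along the ancestral line of $u$. Its snake lists the ancestral trajectories in the order in which a contour exploration of the tree meets them. When the tree is a large critical Galton--Watson tree (GW-tree) and the jumps are centered, the snake is expected to resemble Brownian motion indexed by a L\'evy tree. This limit is the $\psi$-Brownian snake, for which we refer to Duquesne \& Le Gall \cite{DLG02}.

Duquesne \& Rebei \cite[Theorem 1.10]{DR} established this convergence for offspring distributions $\mu_n$ that vary with $n$. The size of the $n$-th tree is of order $b_n$ and its height is of order $\lambda_n$, where
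\[
\Norm:\qquad a_n\longrightarrow\infty\quad\text{and}\quad \lambda_n:=b_n/a_n\longrightarrow\infty .
\]
Write $g_n$ for the generating function of $\mu_n$. For $r\in[0,1]$ and $y\in[0,a_n]$, set
\begin{equation}\label{psin}
\Psi_n(r)=g_n(1-r)-1+r,\qquad \psi_n(y)=b_n\Psi_n(y/a_n),\qquad
I_n(y)=\int_y^{a_n}\frac{\mathrm ds}{\sqrt{\int_0^s\psi_n(r)\,\mathrm dr}} .
\end{equation}
Their key hypothesis is the discrete Sheu condition
\[
\Sheu:\qquad \lim_{y\to\infty}\limsup_{n\to\infty}I_n(y)=0 .
\]

The hard part of the theorem is tightness. In \cite{DR} it is first obtained for Brownian motion on trees with exponential lifespans, by means of an exit equation and a renewal property of oscillation times. It is then carried over to two-sided exponential jumps, and from there to general jumps by a strong approximation on trees and by Gaussian comparison. For trees conditioned on their size, the starting point is instead the theorems of Janson \& Marckert \cite{JM} and Marzouk \cite{Ma}.

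Here we estimate the oscillations of the given BRW directly. Let $h(u)$ be the height of the subtree stemming from $u$ and let $y_k=\exp(2^k)$. Let $\ell_k$ be the first height that a GW($\mu_n$)-tree reaches with probability at most $y_k/a_n$. On any ancestral line, the vertices with $\ell_{k+1}\le h(u)<\ell_k$ form an interval. This interval lies within the last $\ell_k-\ell_{k+1}$ steps leading to some vertex $w$ with $h(w)=\ell_{k+1}$, and the number of such $w$ is at most a fixed power of $y_k$. A union bound therefore shows that all these intervals carry displacements of order at most $\sqrt{2^k(\ell_k-\ell_{k+1})}$, apart from a term due to large jumps. The recursion for survival probabilities gives
\[
\sum_{k\ge m}\sqrt{2^k(\ell_k-\ell_{k+1})}\ \le\ 2\sqrt{\lambda_n}\,I_n(y_{m-1}),
\]
and \Sheu{} says that the right hand side is small on the scale $\sqrt{\lambda_n}$ when $m$ is large.

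\head{Organization of the article.}
Sections \ref{objsec} to \ref{statsec} set up the notation and state the theorem. Section \ref{relsec} compares it with earlier work. Section \ref{GWsec} contains the estimates on trees and Section \ref{BRWsec} those on spatial displacements. They are put together in Section \ref{pfsec}. No result of \cite{DR} is used in the proof.

\subsection{The random objects}\label{objsec}

\head{Forests, BRWs and their encoding processes.}
A \emph{forest} $\bt$ is a finite sequence of finite rooted ordered trees, and a tree is viewed as a forest with one component. We write $\#\bt$ for the number of vertices, $|u|$ for the generation of $u$ (roots have generation $0$) and $\Gamma(\bt)=\max_u|u|$ for the total height. The relation $v\preceq u$ means that $v$ is $u$ or an ancestor of $u$. In that case $\seg vu$ is the set of the $w\ne v$ such that $v\preceq w\preceq u$. Maxima over empty sets are $0$, and $\bbN=\{0,1,2,\dots\}$.

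A BRW $\bS=(S_u)_{u\in\bt}$ is given by $\bbR^d$-valued \emph{jumps} $\xi_v$ attached to the non-root vertices: $S_u$ is the sum of the $\xi_v$ over the non-root $v\preceq u$. We turn every edge into a segment of unit length and identify all the roots. This produces a metric tree $\overline\bt$, to which $\bS$ extends by affine interpolation. The most recent common ancestor of $\sigma,\sigma'\in\overline\bt$ is denoted by $\sigma\wedge\sigma'$.

\begin{definition}
The \emph{contour exploration} $\sigma:\bbR_+\to\overline\bt$ goes around the successive trees of $\bt$ from left to right at unit speed. It waits at the root for two units of time after each tree, and stays there after time $2\#\bt$. The \emph{contour process} is $C_s(\bt)=|\sigma(s)|$. Let $\sigma(s,r)$ be the ancestor of $\sigma(s)$ at height $r\wedge C_s(\bt)$. The \emph{snake} of $\bS$ is $W_s(\bS,r)=S_{\sigma(s,r)}$, for $s,r\in\bbR_+$.
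\end{definition}

For a continuous function $C$, let $m_C(s,s')$ be the minimum of $C$ between $s$ and $s'$. The height of $\sigma(s)\wedge\sigma(s')$ is $m_{C(\bt)}(s,s')$, so that
\begin{equation}\label{mrca}
|\sigma(s,r)\wedge\sigma(s',r')|=r\wedge r'\wedge m_{C(\bt)}(s,s').
\end{equation}
The \emph{\L{}ukasiewicz path} $V(\bt)$ starts from $0$ and has one step for each vertex, taken in depth-first order, equal to its number of children minus $1$. It is viewed as a step function, constant after time $\#\bt$. Given BRWs $\bS_n=(S_{n,u})_{u\in\bt_n}$ with jumps $\xi_{n,u}$, we set
\[
C^{(n)}_s=\tfrac1{\lambda_n}C_{b_ns}(\bt_n),\qquad V^{(n)}_s=\tfrac1{a_n}V_{b_ns}(\bt_n),\qquad
W^{(n)}_s(r)=\tfrac1{\sqrt{\lambda_n}}W_{b_ns}(\bS_n,\lambda_nr).
\]
Spaces of continuous functions carry the topology of local uniform convergence. In particular, $\bC(\bbR_+,\bC(\bbR_+,\bbR^d))$ is identified with $\bC(\bbR_+^2,\bbR^d)$.

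\head{Galton--Watson trees.}
Each $\mu_n$ has mean $1$ and satisfies $\mu_n(0)+\mu_n(1)<1$. We denote by $\tau_n$ a GW($\mu_n$)-tree and by $V^n$ a random walk started at $0$ with step distribution $\mu_n(\cdot+1)$. Let $X$ be a centered L\'evy process with infinite variation and no negative jumps, with $\bE[e^{-zX_1}]=e^{\psi(z)}$ for $z\ge0$. The assumption on the offspring distributions is
\[
\Luka:\qquad V^n_{\lfloor b_n\rfloor}/a_n\longrightarrow X_1\quad\text{in law}.
\]

\head{Brownian snakes.}
Let $C$ be a continuous nonnegative process with $C_0=0$. Given $C$, the $\bbR^d$-valued \emph{Brownian snake with lifetime process $C$} is the centered Gaussian process $(W_s(r))_{s,r\ge0}$ such that the covariance matrix of $W_s(r)$ with $W_{s'}(r')$ is
\begin{equation}\label{cov}
\big(r\wedge r'\wedge m_C(s,s')\big)\,\mathtt{Id}.
\end{equation}
Thus $W_s$ and $W_{s'}$ are Brownian motions stopped at times $C_s$ and $C_{s'}$, which agree until time $m_C(s,s')$ and then evolve independently.

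\subsection{The three cases}\label{casesec}

The indexing forests $\bt_n$ are of one of the following kinds, numbered as in \cite{DR}.

\smallskip
\begin{compactitem}
\item \textbf{Case (1).} For a fixed $x>0$, $\bt_n$ consists of $\lfloor a_nx\rfloor$ independent copies of $\tau_n$.
\item \textbf{Case (2).} For a fixed $c>0$, $\bt_n$ is $\tau_n$ conditioned on $\Gamma(\tau_n)\ge c\lambda_n$.
\item \textbf{Case (3).} Here $\psi(z)=z^\alpha$ with $\alpha\in(1,2]$, $b_n=n$, and $\mu_n=\mu$ is a fixed aperiodic law. The tree $\bt_n$ is a GW($\mu$)-tree $\tau$ conditioned on $\#\tau=n$.
\end{compactitem}

\smallskip\noindent
The limit of $(C^{(n)},V^{(n)})$ is denoted by $(C,Y)$. The process $Y$ is, respectively, $X$ stopped when it passes below $-x$, an excursion of $X$ above its infimum conditioned to code a tree higher than $c$, and a normalized excursion. In each case $s\mapsto C_{2s}$ is the height process of $Y$: see Duquesne \& Le Gall \cite{DLG02} and Duquesne \cite{Du}. The law of $(C,Y)$ plays no part in our arguments.

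\subsection{Statement of the main result}\label{statsec}

A \emph{moment gauge function} is an even continuous function $G:\bbR\to(0,\infty)$, nondecreasing on $\bbR_+$, for which there are $\kappa,x_0>0$ such that
\begin{equation}\label{gauge}
\text{on $[x_0,\infty)$,}\quad r^{-2-\kappa}G(r)\ \text{is nondecreasing and}\ \ r^{-1}\log G(r)\ \text{is nonincreasing.}
\end{equation}
Decreasing $\kappa$ preserves \eqref{gauge}, so we take $\kappa\le1$. Let $\Sym$ be the set of nonnegative symmetric $d\times d$ matrices and let $\fbeta$ be a random element of $\Sym$. We consider the following assumptions.

\smallskip
\begin{compactenum}
\item[\textbf{(1)}] \Norm{} holds, and $b_n/G(\eta\sqrt{\lambda_n})\to0$ for every $\eta>0$.
\item[\textbf{(2)}] Given $\bt_n$, the jumps are centered and \emph{independent by group of siblings}: the families $(\xi_{n,v};\ v\text{ child of }u)$, $u\in\bt_n$, are independent.
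\item[\textbf{(3)}] The variables $M_n=\max_u\bE[G(|\xi_{n,u}|)\,|\,\bt_n]$ are a.s.\ finite and their laws are tight.
\item[\textbf{(4)}] There are $\bt_n$-measurable $\fbeta_n\in\Sym$ such that $\fdelta_n=\max_u\|\mathrm{Cov}(\xi_{n,u}\,|\,\bt_n)-\fbeta_n\|$ tends to $0$ in probability.
\item[\textbf{(5)}] $(C^{(n)},\fbeta_n)\to(C,\fbeta)$ in law in $\bC(\bbR_+,\bbR)\times\Sym$.
\end{compactenum}

\begin{theorem}\label{main}
Let $\bt_n$ be as in Case (1), (2) or (3). Assume \Luka, \Sheu{} and \textup{\textbf{(1)}--\textbf{(5)}}. Then the Brownian snake with lifetime process $C$ has a continuous version $W$, and
\begin{equation}\label{cv}
\big(C^{(n)},W^{(n)}\big)\xrightarrow[n\to\infty]{}\big(C,\sqrt{\fbeta}\,W\big)
\end{equation}
in law in $\bC(\bbR_+,\bbR)\times\bC(\bbR_+,\bC(\bbR_+,\bbR^d))$. If moreover $(C^{(n)},V^{(n)},\fbeta_n)\to(C,Y,\fbeta)$ in law, with the Skorokhod topology of $\bD(\bbR_+,\bbR)$ on the second factor, then \eqref{cv} holds jointly with $V^{(n)}\to Y$. In these limits $W$ is independent of $(Y,\fbeta)$ given $C$.
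\end{theorem}
\noindent\textbf{Proof.} See Section \ref{pfsec}. \cqfd

\subsection{On the assumptions of Theorem \ref{main} and related works}\label{relsec}

\head{The moment assumption.}
Assumptions \textbf{(2)}--\textbf{(5)} are those called \textbf{Sib-Ind} (2--5) in \cite{DR}. In place of \textbf{(1)}, that article requires \Norm{} and
\[
b_n\big/G\big(\eta\sqrt{\lambda_n}/\log b_n\big)\longrightarrow0\quad\text{for every }\eta>0 .
\]
This implies \textbf{(1)} because $G$ is nondecreasing. Hence Theorem \ref{main} contains \cite[Theorem 1.10]{DR}.

Here are two examples of the gain. If $b_n\asymp a_n^\alpha$ with $\alpha\in(1,2]$, then \textbf{(1)} holds as soon as $G(r)/r^{2\alpha/(\alpha-1)}\to\infty$. If $G(r)=e^{b|r|}$ with $b>0$, then \textbf{(1)} follows from \Norm{} and \Sheu. Indeed, $\psi_n(y)\le\lambda_ny$ gives $I_n(y)\ge\log(a_n/y)/\sqrt{\lambda_n}$, and so $\log b_n=\log a_n+\log\lambda_n=o(\sqrt{\lambda_n})$. Two-sided exponential jumps and bounded jumps, which have separate proofs in \cite[Theorems 1.4 and A.1]{DR}, are thus covered with no extra growth condition.

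We do not reprove the other results of \cite{DR}, such as the necessity of \Sheu{} or the transfer principle for arbitrary trees \cite[Theorem 1.9]{DR}.

\head{Related works.}
In Case (3) with i.i.d.\ jumps, Janson \& Marckert \cite{JM} and Marzouk \cite{Ma} obtained the optimal tail condition (see Remark \ref{stable}). They truncate the jumps, as we do, and then use Kolmogorov's criterion together with H\"older bounds on the processes coding the tree.

Our argument is an instance of chaining, in the tradition of Dudley \cite{Dud}. The doubly exponential scales $y_k$ are those of Talagrand \cite{Ta}. The closest precedent is Duquesne \& Le Gall \cite[Section 6]{DLG05}, who prove the continuity of Brownian motion indexed by a L\'evy tree with an entropy bound, under an integral condition on the tail of the height. Chaining on other random trees appears in Blanc-Renaudie \cite{BR} and Zhang \cite{Zh}.

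The vertices with $h(u)=\ell$ are the leaves left after $\ell$ rounds of leaf erasure, an operation studied by Kesten \cite{Ke} and Neveu \cite{Ne}. We count them in Case (3) by a first moment computation on fringe subtrees, of the kind found in Janson \cite{Ja}. Lemma \ref{dev} follows the truncation method of Fuk \& Nagaev \cite{FN}. In Lemma \ref{fdd}, the device of discarding the jumps that follow a branch point is taken from \cite[Proposition 4.15]{DR}. What we add is the observation that chaining along the erased trees, at the levels $\ell_k$, costs no more than the discrete Sheu integral and applies directly to the original jumps.

\section{Preliminary results on GW-trees}\label{GWsec}

In this section we assume \Norm{} and \Luka, and $n$ is always taken large enough. We use three classical facts.

\smallskip
\begin{compactenum}
\item[\textbf{(F1)}] List the vertices of an infinite sequence of independent GW($\mu_n$)-trees in depth-first order as $u_0,u_1,\dots$ Their numbers of children are i.i.d.\ with law $\mu_n$. Hence the \L{}ukasiewicz path is distributed as $V^n$, and the subtree stemming from each $u_i$ is distributed as $\tau_n$. The total size of the first $j$ trees is the hitting time of $-j$ by this path. See Le Gall \cite[Section 1]{LG}.
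\item[\textbf{(F2)}] \Luka{} implies $\bE[\exp(-zV^n_{\lfloor b_n\rfloor}/a_n)]\to e^{\psi(z)}$ for all $z\ge0$. See Grimvall \cite[Theorem 2.1]{Gr}.
\item[\textbf{(F3)}] In Case (3), $(a_n)$ is regularly varying with index $1/\alpha$, and $\bP(\#\tau=n)=\frac1n\bP(V^n_n=-1)\sim p(0)/(na_n)$, where $p$ is the density of $X_1$ and $p(0)>0$. This is Otter's formula \cite{Ot} combined with Gnedenko's local limit theorem \cite[Chapter 2 and Theorem 4.2.1]{IL}. In particular there is a constant $K_1$ such that $\bP(\#\tau=j)\le K_1\bP(\#\tau=n)$ for $n/2\le j\le n$.
\end{compactenum}

\begin{lemma}\label{psilem}
The function $y\mapsto\psi_n(y)/y$ is nondecreasing on $(0,a_n]$, with values in $(0,\lambda_n]$. There is a constant $K_0$ such that $\psi_n(y)\le K_0(1\vee y)^2$ for all large $n$ and all $y\in[0,a_n]$.
\end{lemma}
\noindent\textbf{Proof.}
The first claim holds because $\Psi_n$ is strictly convex, $\Psi_n(0)=\Psi_n'(0)=0$ and $\Psi_n(r)\le r$. The derivative $\Psi_n'$ is concave and vanishes at $0$, so $\Psi'_n(yr)\le y\Psi_n'(r)$ for $y\geq1$. Integrating gives $\psi_n(y)\le y^2\psi_n(1)$ on $[1,a_n]$. Finally, with $z_n=a_n(1-e^{-2/a_n})$,
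\[
\bE\big[\exp(-2V^n_{\lfloor b_n\rfloor}/a_n)\big]=\big(1+e^{2/a_n}\psi_n(z_n)/b_n\big)^{\lfloor b_n\rfloor}\ \ge\ \psi_n(z_n)\lfloor b_n\rfloor/b_n .
\]
Since $z_n\to2$, \textbf{(F2)} shows that $\psi_n(1)$ is bounded. \cqfd

\head{Erasure levels.}
Set $q_{n,\ell}=\bP(\Gamma(\tau_n)\ge\ell)$. This sequence decreases from $q_{n,0}=1$ to $0$. The branching property gives $1-q_{n,\ell+1}=g_n(1-q_{n,\ell})$, that is,
\begin{equation}\label{rec}
\bP(\Gamma(\tau_n)=\ell)=q_{n,\ell}-q_{n,\ell+1}=\Psi_n(q_{n,\ell}).
\end{equation}
For $k\in\bbN$ we define
\[
y_k=\exp(2^k),\qquad \ell_{n,k}=\min\{\ell\in\bbN:\ a_nq_{n,\ell}\le y_k\},\qquad k_n=\min\{k\in\bbN:\ y_k\ge a_n\}.
\]
Note that $y_{k+1}=y_k^2$, that $\ell_{n,k}$ is nonincreasing in $k$ and that $\ell_{n,k_n}=0$. The next lemma is where the Sheu integral arises.

\begin{lemma}\label{levels}
If $1\le m<k_n$, then
$\displaystyle\sum_{m\le k<k_n}\sqrt{2^k(\ell_{n,k}-\ell_{n,k+1})}\le2\sqrt{\lambda_n}\,I_n(y_{m-1})$.
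\end{lemma}
\noindent\textbf{Proof.}
Fix $k$ with $m\le k<k_n$. Put $L=\ell_{n,k}-\ell_{n,k+1}$ and $\rho=\psi_n(y_k)/(\lambda_ny_k)\in(0,1]$. If $\ell<\ell_{n,k}$, then $a_nq_{n,\ell}>y_k$, so \eqref{rec} and Lemma \ref{psilem} give $q_{n,\ell+1}\le(1-\rho)q_{n,\ell}$. When $L\ge1$ it follows that
\[
y_k<a_nq_{n,\ell_{n,k}-1}\le e^{-\rho(L-1)}a_nq_{n,\ell_{n,k+1}}\le e^{-\rho(L-1)}y_k^2 .
\]
In all cases, therefore, $L\le1+2^k/\rho\le2^{k+1}/\rho$. On the other hand, $\psi_n(r)\le\rho\lambda_nr$ for $r\le y_k$. Hence
\[
2\sqrt{\lambda_n}\int_{y_{k-1}}^{y_k}\frac{\mathrm ds}{\sqrt{\int_0^s\psi_n(r)\,\mathrm dr}}
\ \ge\ 2\sqrt{2/\rho}\int_{y_{k-1}}^{y_k}\frac{\mathrm ds}s\ =\ 2^k\sqrt{2/\rho}\ \ge\ \sqrt{2^kL}.
\]
It remains to sum over $k$. \cqfd

\head{Leaves of erased trees.}
For a forest $\bt$, a vertex $u\in\bt$ and $\ell\in\bbN$, we set
\[
h(u)=\max\{|w|-|u|:\ u\preceq w\}\qquad\text{and}\qquad N_\ell(\bt)=\#\{u\in\bt:\ h(u)=\ell\}.
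\]
The following lemma is the only place where the three cases are distinguished.

\begin{lemma}\label{count}
In Cases (1), (2) and (3), the laws of $\#\bt_n/b_n$ and of $Z_n:=\sup_{k\in\bbN}\,y_k^{-3}N_{\ell_{n,k}}(\bt_n)$ are tight.
\end{lemma}
\noindent\textbf{Proof.}
By \eqref{rec} and Lemma \ref{psilem},
\begin{equation}\label{first}
b_n\bP(\Gamma(\tau_n)=\ell_{n,k})=\psi_n(a_nq_{n,\ell_{n,k}})\le K_0y_k^2,\qquad k\in\bbN.
\end{equation}

\noindent\emph{Cases (1) and (2).} We realize $\bt_n$ inside the infinite sequence of \textbf{(F1)}: it consists of the first $\lfloor a_nx\rfloor$ trees in Case (1), and it is the first tree of height at least $c\lambda_n$ in Case (2).

The map $r\mapsto r-\Psi_n(r)$ is nondecreasing, and it is at least $(1-K_0/\lambda_n)r$ on $[0,1/a_n]$ by Lemma \ref{psilem}. By \eqref{rec} and induction, $a_nq_{n,\ell}\ge(1-K_0/\lambda_n)^\ell$. Thus $\liminf_na_n\bP(\Gamma(\tau_n)\ge c\lambda_n)>0$. Given $\epp>0$, we can therefore choose $x'$ such that, in either case, $\bt_n$ is contained in the first $\lfloor a_nx'\rfloor$ trees with probability at least $1-\epp$ for large $n$.

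Let $D$ be a positive integer. These trees have at most $Db_n$ vertices in total as soon as $V^n_{i\lfloor b_n\rfloor}<-a_nx'$ for some integer $i\le D$. By \Luka, the $\liminf$ of the probability of this event is at least $\bP(\min_{i\le D}X_i<-x')$. The latter tends to $1$ as $D\to\infty$, because $(X_i)_{i\in\bbN}$ is a nondegenerate centered random walk. So there is $D$ such that the event
\[
E_n=\big\{\bt_n\subset\{u_i:\ i<\lfloor Db_n\rfloor\}\big\}
\]
has probability at least $1-2\epp$ for large $n$. On $E_n$ we have $\#\bt_n\le Db_n$. Each $h(u_i)$ is distributed as $\Gamma(\tau_n)$, so \eqref{first} yields $\bE[N_{\ell_{n,k}}(\bt_n)\mathbf 1_{E_n}]\le DK_0y_k^2$. Hence $\bE[Z_n\mathbf 1_{E_n}]\le DK_0\sum_k1/y_k$, and we conclude by Markov's inequality.

\smallskip\noindent\emph{Case (3).} Here $\#\bt_n=b_n$. Let $t$ be a tree with $j\le n/2$ vertices. Consider the pairs $(t',u)$ where $t'$ is a tree with $n$ vertices whose subtree stemming from $u$ is $t$. Removing the strict descendants of $u$ maps these pairs bijectively to the pairs $(t'',u)$ where $t''$ has $n-j+1$ vertices and $u$ is a leaf of $t''$. Moreover $\bP(\tau=t')=\bP(\tau=t'')\bP(\tau=t)/\mu(0)$. Since $t''$ has at most $n$ leaves, the expected number of $u\in\bt_n$ with subtree $t$ is at most
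\[
\frac{n\,\bP(\tau=t)}{\mu(0)}\cdot\frac{\bP(\#\tau=n-j+1)}{\bP(\#\tau=n)}\le\frac{K_1}{\mu(0)}\,n\,\bP(\tau=t),
\]
by \textbf{(F3)}. Distinct vertices with the same value of $h$ have disjoint subtrees, and at most one of these subtrees has more than $n/2$ vertices. Summing over the trees $t$ of height $\ell_{n,k}$ and using \eqref{first}, we get $\bE[N_{\ell_{n,k}}(\bt_n)]\le1+K_0K_1y_k^2/\mu(0)$. Thus $\bE[Z_n]$ is bounded. \cqfd

\section{Preliminary results on BRWs}\label{BRWsec}

\head{Cutting ancestral lines.}
Let $\bS$ be a BRW indexed by a forest $\bt$. For $w\in\bt$ and $L\ge0$, the oscillation of $\bS$ over the last $L$ steps leading to $w$ is
\[
\Osc(w,L)=\max\big\{|S_u-S_v|:\ v\preceq u\preceq w,\ |w|-|v|\le L\big\}.
\]
We set $\omega(\bS,L)=\max_{w\in\bt}\Osc(w,L)$. The following deterministic lemma reduces this maximum to a small number of vertices at each scale.

\begin{lemma}\label{cut}
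Let $L\ge1$ and $\ell_m\ge\ell_{m+1}\ge\dots\ge\ell_p=0$ be integers. There is a set $B\subset\bt$, depending only on $\bt$, $L$ and $\ell_m$, such that $\#B\le(1+\Gamma(\bt)/L)N_{\ell_m}(\bt)$ and
\begin{equation}\label{chain}
\omega(\bS,L)\le\max_{w\in B}\Osc(w,2L)+\sum_{m\le k<p}\ \max_{w:\,h(w)=\ell_{k+1}}\Osc(w,\ell_k-\ell_{k+1}).
\end{equation}
\end{lemma}
\noindent\textbf{Proof.}
We use two properties of $h$. The first follows from the definition, and the second by climbing a longest branch above $u$.
\begin{compactenum}
\item[$(a)$] If $u\preceq w$, then $|w|-|u|\le h(u)-h(w)$.
\item[$(b)$] If $h(u)\ge\ell$, then $h(w)=\ell$ for some $w\succeq u$.
\end{compactenum}
Let $B$ be the set of the $w'$ for which there is $w\succeq w'$ with $h(w)=\ell_m$ and $|w|-|w'|\in L\bbN$. The bound on $\#B$ is clear.

Let $v\preceq u$ with $|u|-|v|\le L$. By $(a)$, $h$ is decreasing along $\seg vu$. So $\seg vu$ is partitioned into the interval $J$ on which $h\ge\ell_m$ and the intervals $J_k$, $m\le k<p$, on which $\ell_{k+1}\le h<\ell_k$. We bound the sum of the jumps over each nonempty interval.

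If $J_k=\seg{v'}{u'}$, use $(b)$ to pick $w\succeq u'$ with $h(w)=\ell_{k+1}$. The child of $v'$ in $J_k$ satisfies $h\le\ell_k-1$, so $(a)$ gives $|w|-|v'|\le\ell_k-\ell_{k+1}$. Hence $|S_{u'}-S_{v'}|\le\Osc(w,\ell_k-\ell_{k+1})$.

If $J=\seg v{u'}$, pick $w\succeq u'$ with $h(w)=\ell_m$. Between $u'$ and $w$ there is $w'\in B$ with $|w'|-|u'|<L$. Hence $|S_{u'}-S_v|\le\Osc(w',2L)$. \cqfd

\head{A deviation inequality along one line.}
By \eqref{gauge} and since $G\ge G(0)>0$, there is a constant $A_0$ such that
\begin{equation}\label{poly}
r^{2+\kappa}\le A_0G(r),\qquad r\ge0.
\end{equation}

\begin{lemma}\label{dev}
Let $G$ be a moment gauge function and let $M>0$. There is a constant $A=A(G,M,d)$ with the following property. Let $\xi_1,\dots,\xi_L$ be independent centered random vectors in $\bbR^d$ with $\bE[G(|\xi_i|)]\le M$. Then for all $z>0$ and all $T\ge x_0$ such that $G(T)>1$,
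\[
\bP\Big(\max_{i\le L}|\xi_i|\le T\ ;\ \max_{0\le i<j\le L}|\xi_{i+1}+\dots+\xi_j|>A\Big(\sqrt{Lz}+\frac{zT}{\log G(T)}\Big)\Big)\le2d\,e^{-z}.
\]
\end{lemma}
\noindent\textbf{Proof.}
Set $\gamma=\kappa/(2+\kappa)$ and $\theta_*=\gamma\,T^{-1}\log G(T)$. For all $r\ge0$ we have $\theta_*(r\wedge T)\le\gamma\log G(r\vee x_0)$. Indeed, on $[x_0,T]$ this follows from the second half of \eqref{gauge}, and it extends to the other $r$ by monotonicity. By \eqref{poly}, $r^2\le(A_0G(r\vee x_0))^{1-\gamma}$. Therefore
\begin{equation}\label{tilt}
r^2e^{\theta_*(r\wedge T)}\le A_0^{1-\gamma}G(r\vee x_0)\le A_1G(r),\qquad\text{where } A_1=A_0^{1-\gamma}G(x_0)/G(0).
\end{equation}
Let $\mathtt e$ be a vector of the canonical basis or its opposite, and put $\zeta_i=\langle\mathtt e,\xi_i\rangle\wedge T$. Then $\bE[\zeta_i]\le0$ and $|\zeta_i|\le|\xi_i|$. The inequality $e^y\le1+y+y^2e^{y\vee0}$ and \eqref{tilt} give $\bE[e^{\theta\zeta_i}]\le\exp(A_1M\theta^2)$ for $0<\theta\le\theta_*$. Thus $\exp(\theta(\zeta_1+\dots+\zeta_j)-A_1M\theta^2j)$ is a positive supermartingale, and the maximal inequality shows that
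\[
\bP\Big(\max_{j\le L}\,(\zeta_1+\dots+\zeta_j)>A_1M\theta L+z/\theta\Big)\le e^{-z}.
\]
For $\theta=\theta_*\wedge\sqrt{z/L}$, the threshold is at most $(A_1M+1)\sqrt{Lz}+z/\theta_*$. When $\max_i|\xi_i|\le T$, we have $\zeta_i=\langle\mathtt e,\xi_i\rangle$ for all $i$. A union bound over the $2d$ choices of $\mathtt e$ proves the lemma with $A=2\sqrt d\,\max(A_1M+1,1/\gamma)$. \cqfd

\section{Proof of Theorem \ref{main}}\label{pfsec}

The assumptions of Theorem \ref{main} are in force throughout this section.

\subsection{Tightness}

\begin{proposition}\label{tight}
For every $\epp>0$,
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\bP\big(\omega(\bS_n,\delta\lambda_n)>\epp\sqrt{\lambda_n}\big)=0 .
\end{equation}
Consequently, the laws of the $W^{(n)}$ are tight in $\bC(\bbR_+^2,\bbR^d)$.
\end{proposition}
\noindent\textbf{Proof.}
Fix $\epp,\epp'>0$.

\head{Step (1).} \emph{A good event for the tree.} The ratio $\Gamma(\bt_n)/\lambda_n$ is the maximum of $C^{(n)}$ on $[0,2\#\bt_n/b_n]$, so its laws are tight by \textbf{(5)} and Lemma \ref{count}. By the same lemma and \textbf{(3)}, there is $D\ge1$ such that the $\bt_n$-measurable event
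\[
\Omega_n=\big\{\#\bt_n\le Db_n,\quad\Gamma(\bt_n)\le D\lambda_n,\quad Z_n\le D,\quad M_n\le D\big\}
\]
has probability at least $1-\epp'$ for large $n$. Let $A=A(G,D,d)$ be given by Lemma \ref{dev} and set $\eta=\epp/(28A)$. By \Sheu{} we can fix $m\ge1$ such that
\begin{equation}\label{choicem}
\sqrt{2^m/y_m}+\limsup_{n\to\infty}I_n(y_{m-1})<\eta\qquad\text{and}\qquad6dD^2\sum_{k\ge m}1/y_k\le\epp'.
\end{equation}
Put $T=\eta\sqrt{\lambda_n}$ and $L=\lceil\lambda_n/y_m\rceil$. By \textbf{(1)}, for large $n$ we have $m<k_n$, $L\le2\lambda_n/y_m$, $T\ge x_0$ and $G(T)\ge a_n>1$. Since $y_{k_n-1}<a_n$, we also have
\begin{equation}\label{kn}
2^m+\sum_{m\le k<k_n}2^k=2^{k_n}\le2\log a_n\le2\log G(T).
\end{equation}

\head{Step (2).} \emph{The union bound.} We condition on $\bt_n$ and suppose that $\Omega_n$ holds. By Markov's inequality, the probability that some jump has norm larger than $T$ is at most $D^2b_n/G(T)$. This tends to $0$ by \textbf{(1)}.

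Apply Lemma \ref{cut} with $L$ and the levels $\ell_{n,m}\ge\dots\ge\ell_{n,k_n}=0$. The non-root vertices of an ancestral line have distinct parents, so their jumps are independent by \textbf{(2)}. We may thus use Lemma \ref{dev} on every oscillation on the right hand side of \eqref{chain}, with the following values of $z$.
\begin{compactitem}
\item[$-$] For $w\in B$ we take $z=7\cdot2^m$, so that $e^{-z}=y_m^{-7}$. There are at most $(1+Dy_m)Dy_m^3\le2D^2y_m^4$ such vertices.
\item[$-$] In the $k$-th term of the sum we take $z=7\cdot2^k$, so that $e^{-z}=y_k^{-7}$. This term involves at most $Dy_{k+1}^3=Dy_k^6$ vertices.
\end{compactitem}
The exceptional probabilities add up to at most $6dD^2\sum_{k\ge m}1/y_k\le\epp'$. So, outside an event of conditional probability at most $\epp'+D^2b_n/G(T)$,
\begin{align*}
\omega(\bS_n,L)&\le A\Big(\sqrt{14\cdot2^mL}+\sum_{m\le k<k_n}\sqrt{7\cdot2^k(\ell_{n,k}-\ell_{n,k+1})}+\frac{7\cdot2^{k_n}\,T}{\log G(T)}\Big)\\
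&\le14A\sqrt{\lambda_n}\,\Big(\sqrt{2^m/y_m}+I_n(y_{m-1})+\eta\Big),
\end{align*}
where we used Lemma \ref{levels} and \eqref{kn}. By \eqref{choicem}, the last line is at most $28A\eta\sqrt{\lambda_n}=\epp\sqrt{\lambda_n}$ for large $n$. Hence the $\limsup$ in \eqref{equi} is at most $2\epp'$ for all $\delta\le1/y_m$, which proves \eqref{equi}.

\head{Step (3).} \emph{From the BRW to its snake.} By affine interpolation, if $\sigma\in\overline\bt_n$ is an ancestor of $\sigma'$ at distance at most $l$, then $|S_{n,\sigma'}-S_{n,\sigma}|\le\omega(\bS_n,l+2)$. By \eqref{mrca}, the points $\sigma(b_ns,\lambda_nr)$ and $\sigma(b_ns',\lambda_nr')$ are both within distance $\lambda_n\Delta$ of their most recent common ancestor, where
\[
\Delta=|r-r'|+\max\big(C^{(n)}_s,C^{(n)}_{s'}\big)-m_{C^{(n)}}(s,s').
\]
Therefore
\[
\big|W^{(n)}_s(r)-W^{(n)}_{s'}(r')\big|\le\tfrac2{\sqrt{\lambda_n}}\,\omega(\bS_n,\lambda_n\Delta+2).
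\]
The laws of the $C^{(n)}$ are tight by \textbf{(5)}. Together with \eqref{equi}, this shows that the $W^{(n)}$ are asymptotically equicontinuous in probability on every compact subset of $\bbR_+^2$. Since $W^{(n)}_0(0)=0$, the Arzel\`a--Ascoli criterion gives tightness. \cqfd

\subsection{Identification of the limit}

Fix $p\ge1$ and $(s_j,r_j,z_j)\in\bbR_+\times\bbR_+\times\bbR^d$ for $1\le j\le p$. We introduce the continuous functionals
\[
\Lambda(w)=\sum_j\langle z_j,w_{s_j}(r_j)\rangle\qquad\text{and}\qquad
Q(C,\beta)=\sum_{i,j}\big(r_i\wedge r_j\wedge m_C(s_i,s_j)\big)\langle z_i,\beta z_j\rangle .
\]

\begin{lemma}\label{fdd}
$\bE\big[e^{\mathrm i\Lambda(W^{(n)})}\,\big|\,\bt_n\big]-e^{-Q(C^{(n)},\fbeta_n)/2}\to0$ in probability.
\end{lemma}
\noindent\textbf{Proof.}
We condition on $\bt_n$. The constants implied by $O(\cdot)$ depend neither on $n$ nor on $\bt_n$. By \eqref{poly} and since $G\geq G(0)>0$, the moments of orders $1$ and $2+\kappa$ of the $|\xi_{n,u}|$ are $O(M_n)$.

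Let $P_j$ be the set of non-root vertices on the ancestral line of $\sigma(b_ns_j,\lambda_nr_j)$, and let $P=\bigcup_jP_j$. By \eqref{mrca},
\[
\#(P_i\cap P_j)=\big\lfloor\lambda_n\big(r_i\wedge r_j\wedge m_{C^{(n)}}(s_i,s_j)\big)\big\rfloor,\qquad\text{and in particular }\#P=O(\lambda_n).
\]
Let $R$ be the set of vertices of $P$ that share their parent with another vertex of $P$. The union of two ancestral lines contains at most one pair of siblings, so $\#R\le p^2$. By \textbf{(2)}, the variables
\[
\chi_u=\tfrac1{\sqrt{\lambda_n}}\sum_{j:\,u\in P_j}\langle z_j,\xi_{n,u}\rangle,\qquad u\in P\setminus R,
\]
are independent and centered. Their sum differs from $\Lambda(W^{(n)})$ only through the jumps of $R$ and through a fraction of one further jump for each $j$. Hence
\begin{gather*}
\bE\Big[\Big|\Lambda(W^{(n)})-\sum_u\chi_u\Big|\ \Big|\ \bt_n\Big]=O\big(M_n\lambda_n^{-1/2}\big),\qquad
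\sum_u\bE\big[|\chi_u|^{2+\kappa}\,\big|\,\bt_n\big]=O\big(M_n\lambda_n^{-\kappa/2}\big),\\
\sum_u\bE\big[\chi_u^2\,\big|\,\bt_n\big]=Q(C^{(n)},\fbeta_n)+O\big(\fdelta_n+\|\fbeta_n\|/\lambda_n\big).
\end{gather*}
The three error terms tend to $0$ in probability by \textbf{(3)}, \textbf{(4)} and \textbf{(5)}. We finish as in Lyapunov's theorem. For a centered variable $\chi$ with variance $v$, both $\bE[e^{\mathrm i\chi}]$ and $e^{-v/2}$ are within $\bE[|\chi|^{2+\kappa}]$ of $1-v/2$, by Taylor's formula and Jensen's inequality. Multiplying over $u$, we get
\[
\Big|\bE\big[e^{\mathrm i\sum_u\chi_u}\,\big|\,\bt_n\big]-e^{-\frac12\sum_u\bE[\chi_u^2|\bt_n]}\Big|\le2\sum_u\bE\big[|\chi_u|^{2+\kappa}\,\big|\,\bt_n\big],
\]
and the lemma follows. \cqfd

\head{End of the proof of Theorem \ref{main}.}
Let $U_n=(C^{(n)},\fbeta_n)$ and $U=(C,\fbeta)$. For the last assertion of the theorem, take instead $U_n=(C^{(n)},V^{(n)},\fbeta_n)$ and $U=(C,Y,\fbeta)$. In both situations $U_n\to U$ in law, and the laws of $(U_n,W^{(n)})$ are tight by Proposition \ref{tight}. Let $(U,W')$ be a limit in law along a subsequence. By Lemma \ref{fdd}, for every bounded continuous $F$ and every choice of the $(s_j,r_j,z_j)$,
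\[
\bE\big[F(U)\,e^{\mathrm i\Lambda(W')}\big]=\bE\big[F(U)\,e^{-Q(C,\fbeta)/2}\big].
\]
So, given $U$, the continuous process $W'$ is centered Gaussian, and its covariance is \eqref{cov} multiplied by $\fbeta$. This determines the law of $(U,W')$, and therefore the whole sequence converges.

By \eqref{gauge}, $G$ grows at most exponentially. The BRWs on $\bt_n$ with i.i.d.\ standard Gaussian jumps thus satisfy \textbf{(1)}--\textbf{(5)} with $\fbeta=\mathtt{Id}$, and their limit is a continuous version $W$ of the Brownian snake with lifetime process $C$. For general jumps, comparing covariances shows that $(U,W')$ has the law of $(U,\sqrt{\fbeta}\,W)$. \cqfd

\begin{remark}\label{stable}
The growth condition in \textbf{(1)} was used only to exclude jumps larger than $T=\eta\sqrt{\lambda_n}$ and to bound $\log a_n/\log G(T)$ in \eqref{kn}. In Case (3), $a_n$ and $\lambda_n$ are regularly varying with positive indices. By \eqref{poly}, the $\limsup$ of this ratio is then bounded uniformly in $\eta$, for every moment gauge function. So in Case (3) the growth condition may be replaced by
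\[
\max_u|\xi_{n,u}|/\sqrt{\lambda_n}\longrightarrow0\quad\text{in probability},
\]
which is also necessary for tightness. For i.i.d.\ jumps with a fixed law, this means $n\bP(|\xi|>\eta\sqrt{\lambda_n})\to0$ for all $\eta>0$. It forces a third moment, so \textbf{(3)} holds with $G(r)=1+|r|^3$. Since \Sheu{} is automatic in Case (3), as observed in \cite[Lemma 5.5]{DR}, we recover the criterion of \cite{JM,Ma}.
\end{remark}

\end{document}
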